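\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\medskip\noindent{\it #1}\ }
\newcommand{\qedd}{\hfill q.e.d.\par\medskip}
\begin{document}

\title{{\bf A convexity proof of the collapse of the mean curvature flow for equifocal submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koike proved that a non-minimal equifocal submanifold of a symmetric space of compact type collapses to a focal submanifold in finite time under the mean curvature flow, and that each focal submanifold is reached from exactly one flow of parallel submanifolds. We give a short proof of this theorem and of its analogue for focal initial data. The proof uses the Riccati inequality $a'\geq ca^2$ and the fact that gradient descent of a convex function does not increase distances. It also shows that all the singularities are of type I.
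\end{abstract}

\section{Introduction}

A mean curvature flow is a smooth family of immersions $f_t:M\to N$ whose velocity is the mean curvature vector, that is, the trace of the second fundamental form. For compact $M$ it is determined by $f_0$ (see [S]). A singularity at a finite time $T$ is of \emph{type I} if
\[
(T-t)\max_{|\nu|=1}\|A_\nu\|^2 \tag{1.1}
\]
stays bounded as $t\to T$, where $\|A_\nu\|$ is the operator norm of the shape operator of $f_t$ for a normal vector $\nu$. The starting point of our subject is a result of Liu and Terng.

\head{Fact 1 ([LT]).}{\sl Under the mean curvature flow, a compact isoparametric submanifold of a Euclidean space reaches a focal submanifold in finite time. Every focal submanifold is reached from some parallel submanifold. If the fibres of the focal map are spheres, the singularity is of type I.}

\medskip
Now let $N$ be a symmetric space of compact type. A compact connected submanifold $M$ of $N$ is \emph{equifocal} ([TT]) if

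(i) its normal holonomy is trivial,

(ii) each normal space exponentiates to a flat totally geodesic submanifold, called a section,

(iii) the focal radii along each parallel normal field, counted with multiplicity, are constant on $M$.

\smallskip\noindent
Put $n=\dim M$, and let $V$ be the Euclidean space of parallel normal fields. For $w\in V$ put $\eta_w(x)=\exp_x w(x)$ and $M_w=\eta_w(M)$. Then $M_w$ is called \emph{parallel} if $\dim M_w=n$, and \emph{focal} otherwise. The component $C$ of $\{w:\dim M_w=n\}$ containing $0$ is the interior of a convex polytope. As in [K], we identify the parallel submanifolds with the points of $C$, and the focal submanifolds with the points of $\partial C$ (see 2.1). A flow $M_{\xi(t)}$ \emph{collapses} to $M_p$ at time $T$ if $\xi(t)\to p$ as $t\to T$ and the dimension drops in the limit. The maps $\eta_{\xi(t)}$ then converge smoothly to $\eta_p$.

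We prove Koike's two theorems in the following form.

\head{Theorem A.}{\sl Let $M$ be an equifocal submanifold of a symmetric space of compact type, with mean curvature vector $H$.

{\rm(i)} If $M$ is not minimal, its mean curvature flow consists of parallel submanifolds and collapses to a focal submanifold at a time $T\leq n/(2|H|^2)$. The singularity is of type I.

{\rm(ii)} For each focal submanifold $F$ of $M$, the parallel submanifolds that collapse to $F$ form a non-empty one-parameter $C^\infty$-family. They are the time slices of a single flow.}

\head{Theorem B.}{\sl Let $M$ be as above, and let $\sigma$ be a stratum (an open face) of $\partial C$ of positive dimension.

{\rm(i)} If $w\in\sigma$ and $M_w$ is not minimal, the mean curvature flow of $M_w$ collapses in finite time to $M_p$ for some $p\in\partial\sigma$. The singularity is of type I.

{\rm(ii)} For each $p\in\partial\sigma$, the focal submanifolds $M_w$ $(w\in\sigma)$ that collapse to $M_p$ form a non-empty one-parameter $C^\infty$-family. They are the time slices of a single flow.}

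\medskip
In [K] the type I assertions are made when $M$ is irreducible, its codimension is at least two, and the collapsing fibration is spherical. The proof there lifts the flow to a Hilbert space and sums the principal curvatures of the lift. It then extends the resulting vector field to the boundary by means of invariants of the affine Coxeter group. For type I it also uses the homogeneity of equifocal submanifolds and the classification of hyperpolar actions. The three extra hypotheses were first removed by Alexandrino and Radeschi, whose results include the following.

\head{Fact 2 ([AR]).}{\sl Consider an isoparametric foliation with compact leaves on a compact manifold of non-negative curvature. The flow of a non-minimal regular leaf converges in finite time to a singular leaf, with a singularity of type I.}

\medskip\noindent
They also treat singular leaves as initial data and more general foliations, but their theorems do not include the statements (ii). Their proof compares the foliation near a singular leaf with a Euclidean model, and bounds from below the distance of the flow from the singular strata.

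The proof below needs no formula for the principal curvatures and no model near a focal submanifold. The Riccati inequality along the flow gives $|H|^2\leq n/(2(T-t))$, hence finite time and convergence. Along straight segments of $C$ it gives $\|A\|\leq c(1+|H|)$, hence type I. The backward flow is $1$-Lipschitz, so it extends uniquely to initial points in $\partial C$, which gives (ii).

\pf{Remark 1.1.} Several ingredients come from earlier work. The reduction to an ordinary differential equation is in [LT] and [K]; for orbits, see Pacini [P]. The convex potential $\rho$ used below appears in [K] as an explicit sum. Inequality (3.4) expresses the concavity of the $n$-th root of the volume, which Liu and Radeschi [LR] derived from the Riccati equation in order to obtain ancient solutions. Our use of it along the flow imitates Huisken's bound on the existence time [H]. Extending a convex gradient flow to the closure of its domain is a standard device for contraction semigroups [B]. Lemma 3.3 is known in substance (see [PT], [LT], [AR]), and we prove it directly. The contribution of this paper is the deduction of the theorems from the elementary Lemmas 3.1 and 3.2.

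\section{Preliminaries}

We quote two structural results, in 2.1 and 2.3. Neither concerns the flow. Both are also taken as known in [K], and this structure theory is likewise needed to apply Fact 2 to $M$.

\head{2.1. The chamber.} Suppose first that $N$ is simply connected. The following is due to Terng and Thorbergsson ([TT], see Theorem 1.8), building on [T]. There are a locally finite family of affine hyperplanes $\ell_i\subset V$ and integers $m_i>0$ such that
\[
\dim\ker(d\eta_w)_x=\sum_{i:\,w\in\ell_i}m_i\qquad(x\in M,\ w\in V). \tag{2.1}
\]
The component $C$ of $V\setminus\bigcup\ell_i$ containing $0$ is bounded. Each $M_w$ is a compact submanifold, and $\eta_w:M\to M_w$ is a fibration with connected fibres. Each of these submanifolds equals $M_w$ for exactly one $w\in\overline C$.

By (2.1), $\dim M_w$ is constant on a stratum $\sigma$. It is smaller on $\partial\sigma$, and it is larger at all points of $V\setminus\sigma$ sufficiently close to a given point of $\sigma$.

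For general $N$, lift $M$ to the universal cover, which is compact, and take a component. This changes neither $V$ nor $C$. Mean curvature flows project to mean curvature flows with the same shape operators. So we may assume that $N$ is simply connected. After projection, different points of $\overline C$ can give the same subset of $N$. The statements (ii) give one family for each boundary point $p$, which is also what is proved in [K]; Section 4 shows why these points must be distinguished.

\head{2.2. Jacobi fields.} For $v,w\in V$ let $v^w=\partial_s\eta_{w+sv}|_{s=0}$, a vector field along $\eta_w$. Fix $x\in M$. The curvature tensor of $N$ satisfies $R(u,v)=0$ for $u,v$ tangent to the section through $x$. Parallel translation along the map $w\mapsto\eta_w(x)$ therefore identifies every $T_{\eta_w(x)}N$ with $T_xM\oplus V$, and $v^w(x)$ with $v$. In this trivialization $R_v=R(\cdot,v)v$ is constant and positive semidefinite. It vanishes on $V$ and preserves $T_xM$.

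Put $D(w)=(d\eta_w)_x$. The curves $s\mapsto\eta_{w+sv}(x')$, $x'\in M$, are geodesics, so $D$ satisfies the Jacobi equation
\[
\partial_v^2D=-R_vD. \tag{2.2}
\]
In particular $D(w)=\cos\sqrt{R_w}-\frac{\sin\sqrt{R_w}}{\sqrt{R_w}}A_w$, where $A$ is the shape tensor of $M$. Thus $D(w)$ is an endomorphism of $T_xM$, analytic in $w$, and $v^w$ is normal to $M_w$.

Let $A^w_v$ be the shape operator of $M_w$ for $v^w(x)$. Let $H_w$ be the mean curvature vector of $M_w$, regarded as a field along $\eta_w$. Since $(\partial_vD)X=\nabla_Xv^w$, the Weingarten formula reads
\[
\langle(\partial_vD)X,DY\rangle=-\langle A^w_vDX,DY\rangle\qquad(X,Y\in T_xM). \tag{2.3}
\]
On $C$ the map $D$ is invertible, and (2.2) and (2.3) give the Riccati equation
\[
A^w_v=-(\partial_vD)D^{-1},\qquad \partial_vA^w_v=(A^w_v)^2+R_v. \tag{2.4}
\]

\head{2.3. The volume of parallel submanifolds.} Heintze, Liu and Olmos [HLO] proved that an equifocal submanifold is isoparametric. By their Corollary 2.6, this implies that for small $w$ the map $\eta_w:M\to M_w$ multiplies volume by a constant. So
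\[
J(w):=\det D(w)
\]
is independent of $x$ for small $w$, and by analyticity for all $w\in V$. It is positive on $C$ and zero on $\partial C$.

\section{Proofs of Theorems A and B}

For a real function $a$ and constants $c,s>0$,
\[
a'\geq ca^2\ \text{ on }[t,t+s]\quad\Longrightarrow\quad a(t)\leq\frac1{cs}. \tag{3.1}
\]
Indeed, if $a(t)>0$, then $1/a$ stays positive and $(1/a)'\leq-c$.

\head{Lemma 3.1.}{\sl Let $\sigma$ be a bounded open convex subset of a Euclidean space, and let $k>0$. Let $\rho$ be a smooth function on $\sigma$ which tends to $+\infty$ at $\partial\sigma$ and satisfies $\partial_v^2\rho\geq(\partial_v\rho)^2/k$ for all $v$. Put $h=\grad\rho$.

{\rm(i)} A non-constant maximal integral curve $\xi$ of $h$ has domain $(-\infty,T)$ with $T<\infty$. It satisfies $|h(\xi(t))|^2\leq k/(2(T-t))$, and it converges to a point of $\partial\sigma$ as $t\to T$.

{\rm(ii)} For each $p\in\partial\sigma$ there is exactly one integral curve $\xi:(-\infty,0)\to\sigma$ with $\xi(t)\to p$ as $t\to0$. It is an embedding.}

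\pf{Proof.} The sublevel sets of $\rho$ are compact, so the flow $\varphi_t$ of $h$ is defined on $\sigma$ for all $t\leq0$. Along an integral curve,
\[
(|h|^2)'=2\operatorname{Hess}\rho\,(h,h)\geq\tfrac2k|h|^4.
\]
By (3.1) and an integration,
\[
|h(\varphi_t(w))|^2\leq\frac{k}{2|t|},\qquad|\varphi_t(w)-w|\leq\sqrt{2k|t|}\qquad(w\in\sigma,\ t<0). \tag{3.2}
\]

(i) Apply (3.2) to $\xi(t)=\varphi_{t-t'}(\xi(t'))$ for $t<t'<T$. Letting $t'\to T$ in the first inequality gives $T<\infty$ and the bound on $|h|$. The second shows that $\xi$ has a limit at $T$. By maximality this limit lies in $\partial\sigma$.

(ii) Since $\rho$ is convex, any two integral curves satisfy
\[
(|\xi_1-\xi_2|^2)'=2\langle h(\xi_1)-h(\xi_2),\xi_1-\xi_2\rangle\geq0. \tag{3.3}
\]
This proves uniqueness. It also shows that $\varphi_t$ is $1$-Lipschitz for $t<0$, so $\xi(t):=\lim_{w\to p}\varphi_t(w)$ exists.

Fix $z\in\sigma$. Convexity gives $\rho\leq\rho(z)+|h|\operatorname{diam}\sigma$. By (3.2), $\varphi_t(\sigma)$ therefore lies in a sublevel set of $\rho$, and so $\xi(t)\in\sigma$. Passing to the limit $w\to p$, we get $\xi(t+s)=\varphi_s(\xi(t))$ for $s\leq0$, and $|\xi(t)-p|\leq\sqrt{2k|t|}$. Thus $\xi$ is an integral curve tending to $p$. It is non-constant, so $(\rho\circ\xi)'>0$ and $\xi$ is an embedding.\qedd

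\head{Lemma 3.2.}{\sl Let $d$ be the diameter of $C$, and suppose that $C$ contains the closed ball of radius $r>0$ about $0$. Then at every $x\in M$,
\[
\|A^w_v\|\leq\frac{n+d\,|H_w|}{r}\qquad(w\in\overline C,\ v\in V,\ |v|=1).
\]}

\pf{Proof.} Let $w,z\in C$ and $u=z-w$, and let $e\in T_xM$ be a unit vector. By (2.4), $a(s)=\langle A^{w+su}_ue,e\rangle$ satisfies $a'\geq a^2$ on $[0,1]$. So (3.1) gives
\[
B_z:=\id-A^w_{z-w}\geq0.
\]
By (2.3), this says that $|D(w)X|^2+\langle\partial_{z-w}D(w)X,D(w)X\rangle\geq0$ for all $X$. Hence it remains true for $w\in\overline C$. The trace of a positive semidefinite operator bounds its eigenvalues, so $0\leq B_z\leq(n+d|H_w|)\,\id$. Finally, $rA^w_v=B_0-B_{rv}$.\qedd

\pf{Proof of Theorem A.} The function $\rho=-\log J$ on $C$ tends to $+\infty$ at $\partial C$. By (2.4) and the Cauchy--Schwarz inequality,
\[
\partial_v\rho=\tr A^w_v,\qquad\partial_v^2\rho=\tr\big((A^w_v)^2\big)+\tr R_v\geq\frac1n(\partial_v\rho)^2. \tag{3.4}
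\]
So Lemma 3.1 applies with $\sigma=C$ and $k=n$.

Put $h=\grad\rho$. The vectors $v^w(x)$ fill the normal space of $M_w$, and $\rho$ does not depend on $x$. Hence the first equation in (3.4) says that $H_w=h(w)^w$. Consequently $\eta_{\xi(t)}$ is a mean curvature flow exactly when $\xi'=h(\xi)$. By uniqueness, the flow of every parallel submanifold has this form.

Lemma 3.1(i) now gives the collapse, the bound on $T$, and $(T-t)|H_{\xi(t)}|^2\leq n/2$. By Lemma 3.2, the quantity (1.1) is bounded. This proves (i). By Lemma 3.1(ii), the points $w\in C$ whose flow tends to a given $p\in\partial C$ form a single embedded integral curve. This proves (ii).\qedd

The next lemma lets us repeat this proof on a stratum.

\head{Lemma 3.3.}{\sl Let $\sigma$ be a stratum of $\partial C$, and let $w\in\sigma$.

{\rm(i)} For fixed $x$, the subspaces $K=\ker D(w)$ and $E=\im D(w)$ of $T_xM$ do not depend on $w\in\sigma$.

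{\rm(ii)} Every normal vector of $M_w$ equals $v^w(x)$ for some $v\in V$ and $x\in M$.

{\rm(iii)} There is a vector $h(w)\in V$, tangent to $\sigma$, such that $H_w=h(w)^w$.}

\pf{Proof.} For $X\in K$ and $v\in V$, equations (2.3) and (2.2) give respectively:

\smallskip
(a) $\partial_vD(w)X\perp E$;

(b) if $\partial_vD(w)X=0$, then $D(w+sv)X=0$ for all $s$.

\smallskip\noindent
Take any $u\in V$ with $w+u\in C$. Then $D(w+u)$ is injective, so (a), (b) and a dimension count show that
\[
\partial_uD(w):K\longrightarrow E^\perp\quad\text{is an isomorphism}, \tag{3.5}
\]
where orthogonal complements are taken in $T_xM$.

(i) Let $v$ be tangent to $\sigma$. The rank of $D$ is constant on $\sigma$, so $X\in K$ extends to a smooth curve $X(s)\in\ker D(w+sv)$ for small $s$. Differentiating gives $\partial_vD(w)X\in E$. By (a) and (b), $D(w+sv)X=0$ for all $s$. Thus $K$ is constant. By (2.2) and polarization, all second derivatives of $D$ then vanish on $K$ at the points of $\sigma$. So $\partial_uD|_K$ is constant on $\sigma$. By (3.5) and (a), so is $E$.

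(ii) Let $\nu$ be normal to $M_w$ at $y$. Consider the function $\langle\nu,u^w\rangle$ on the compact fibre $\eta_w^{-1}(y)$. Its differential at $x$ sends $X\in K$ to $\langle\nu,\partial_uD(w)X\rangle$. At any critical point $x$, (3.5) shows that $\nu$ is orthogonal to $E^\perp$ as well as to $E$. Hence $\nu=v^w(x)$ for some $v$.

(iii) Write $D(w+su)$ as a block matrix from $K\oplus K^\perp$ to $E^\perp\oplus E$. By (2.2), (2.3) and (3.5), it has the form
\[
\begin{pmatrix}
s\,\partial_uD(w)+O(s^3)&O(s)\\
O(s^3)&(\id-sA^w_u)D(w)+O(s^2)
\end{pmatrix}.
\]
Therefore
\[
J(w+su)=c\,s^{\dim K}\big(1-s\tr A^w_u+O(s^2)\big),\qquad c\neq0.
\]
Since $J$ is independent of $x$, so is $\tr A^w_u=\langle H_w,u^w\rangle$. Thus for $\nu=H_w$ every point of the fibre is critical for the function in (ii), and $H_w(x)\in\{v^w(x):v\in V\}$ for all $x$. The admissible vectors $u$ span $V$, so $H_w=h^w$ for a single $h\in V$.

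The field $H_w$ is constant on each fibre of $\eta_w$. Hence $\partial_hD(w)X=\nabla_Xh^w=0$ for $X\in K$. By (b), $\dim M_{w+sh}\leq\dim M_w$ for all $s$. By 2.1, $h$ is tangent to $\sigma$.\qedd

\pf{Proof of Theorem B.} Fix $x$. By Lemma 3.3(i), for $w\in\sigma$ the map $D(w)$ restricts to an isomorphism $D_\sigma(w):K^\perp\to E$ between fixed Euclidean spaces, of dimension $k$ say. The rank drops on $\partial\sigma$. So $k>0$, and $\rho_\sigma=-\log|\det D_\sigma|$ tends to $+\infty$ at $\partial\sigma$. For $v$ tangent to $\sigma$, (2.2) shows that $R_v$ preserves $E$. Hence (2.4) and (3.4) hold with $D_\sigma$, $R_v|_E$, $\rho_\sigma$, $k$ in place of $D$, $R_v$, $\rho$, $n$. Thus Lemma 3.1 applies to $\rho_\sigma$, and $\grad\rho_\sigma$ is the field $h$ of Lemma 3.3(iii).

The maps $\eta_w$ $(w\in\sigma)$ have the same kernel distribution, hence the same fibres. They therefore descend to immersions of one compact manifold. Along a curve $\xi$ in $\sigma$, these immersions form a mean curvature flow exactly when $\xi'=h(\xi)$. So Lemma 3.1 gives the collapse, statement (ii), and $(T-t)|H_{\xi(t)}|^2\leq k/2$. By Lemma 3.3(ii), the estimate of Lemma 3.2 covers all unit normal vectors of $M_{\xi(t)}$. Hence the singularity is of type I.\qedd

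\pf{Remark 3.1.} In [K] the type I condition is written as finiteness of the limit of (1.1). For completeness we check that this limit always exists. Let $\sigma$ be $C$ or a stratum, with $D_C=D$, and let $\xi(t)\to p\in\partial\sigma$. Let $\Gamma$ be the cone of positive multiples of $\sigma-p$, and let $m=\dim\ker D_\sigma(p)$.

For $u\in\Gamma$, divide by $\varepsilon$ the columns of $D_\sigma(p+\varepsilon u)$ that belong to $\ker D_\sigma(p)$. The resulting matrix is smooth in $(\varepsilon,u)$, and it is invertible at $\varepsilon=0$ by (a) and (b). By (2.3), $\varepsilon A^{p+\varepsilon u}_v$ therefore extends continuously to $\varepsilon=0$. Moreover,
\[
\varepsilon\,h(p+\varepsilon u)=-(\grad\log|P|)(u)+O(\varepsilon),\qquad
P(u):=\lim_{\varepsilon\to0}\varepsilon^{-m}\det D_\sigma(p+\varepsilon u).
\]
The polynomial $P$ vanishes on $\partial\Gamma$ and nowhere in $\Gamma$. So $|P(u)|e^{-|u|^2/4}$ attains its maximum over $\Gamma$ at some $u_0$. With $\varepsilon=\sqrt{T-t}$, the curve $\zeta(t)=p+\varepsilon u_0$ satisfies $\zeta'=h(\zeta)+O(1)$. As in (3.3), $(|\xi-\zeta|^2)'\geq-c|\xi-\zeta|$ near $T$, whence $\xi(t)=p+\varepsilon u_0+O(\varepsilon^2)$. Thus $\sqrt{T-t}\,A^{\xi(t)}_v$ converges, uniformly in $x$ and unit $v$ by compactness. Hence (1.1) converges.

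\section{A Hermann action of cohomogeneity two}

Let $SU(3)$, with the metric $-\tr XY$, act on itself by conjugation, and let $M$ be a generic orbit. One edge $\sigma$ of the triangle $\overline C$ consists of the conjugacy classes of
\[
e^{-i\theta/3}\operatorname{diag}(e^{i\theta},1,1)\qquad(0<\theta<2\pi).
\]
They have dimension $k=4$ and volume proportional to $\sin^4(\theta/2)$. The metric on $\sigma$ is $\frac23d\theta^2$, so the flow is $\theta'=-3\cot(\theta/2)$. The families of Theorem B(ii) for the two ends of $\sigma$ are
\[
\cos(\theta/2)=\pm e^{3t/2}\qquad(t<0).
\]
Along each of them $|t|\,|H|^2=6|t|\cot^2(\theta/2)\to2=k/2$, so the bound in Lemma 3.1(i) is sharp.

The two families collapse to two different central elements. In the quotient of $SU(3)$ by its centre the families remain disjoint, while both limits become the identity. This is why a focal submanifold has to be specified by a point of $\partial C$ when $N$ is not simply connected.

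\bigskip
\centerline{{\bf References}}
\medskip
{\small\parindent=0pt\parskip=3pt

[AR] M. M. Alexandrino and M. Radeschi, Mean curvature flow of singular Riemannian foliations, J. Geom. Anal. {\bf 26} (2016) 2204--2220; arXiv:1408.5433.

[B] H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, Amsterdam, 1973.

[HLO] E. Heintze, X. Liu and C. Olmos, Isoparametric submanifolds and a Chevalley-type restriction theorem, in: Integrable systems, geometry, and topology, AMS/IP Stud. Adv. Math. {\bf 36} (2006) 151--190; arXiv:math/0004028.

[H] G. Huisken, Flow by mean curvature of convex surfaces into spheres, J. Differential Geom. {\bf 20} (1984) 237--266.

[K] N. Koike, Collapse of the mean curvature flow for equifocal submanifolds, Asian J. Math. {\bf 15} (2011) 101--128; arXiv:0908.3086.

[LR] X. Liu and M. Radeschi, Polar foliations on symmetric spaces and mean curvature flow, J. Reine Angew. Math. {\bf 791} (2022) 135--155; arXiv:2006.03945.

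[LT] X. Liu and C.-L. Terng, The mean curvature flow for isoparametric submanifolds, Duke Math. J. {\bf 147} (2009) 157--179.

[P] T. Pacini, Mean curvature flow, orbits, moment maps, Trans. Amer. Math. Soc. {\bf 355} (2003) 3343--3357.

[PT] R. S. Palais and C.-L. Terng, Critical point theory and submanifold geometry, Lecture Notes in Math. {\bf 1353}, Springer, Berlin, 1988.

[S] K. Smoczyk, Mean curvature flow in higher codimension: introduction and survey, in: Global differential geometry, Springer Proc. Math. {\bf 17} (2012) 231--274.

[T] C.-L. Terng, Proper Fredholm submanifolds of Hilbert space, J. Differential Geom. {\bf 29} (1989) 9--47.

[TT] C.-L. Terng and G. Thorbergsson, Submanifold geometry in symmetric spaces, J. Differential Geom. {\bf 42} (1995) 665--718.

}
\end{document}
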